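# Calabi-Yau doubles and the integration of noncommutative Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that noncommutative Poisson structures can be integrated, globally and algebraically. To any pre-Calabi-Yau structure on a finite cell dg category, however degenerate, we attach a noncommutative symplectic groupoid. This is a finite cell dg category with a multiplicative smooth Calabi-Yau structure, which we obtain as a Legendre transform on a category of triangular matrices. For a double Poisson bracket on a smooth algebra, the same idea integrates every representation variety to an algebraic symplectic groupoid. In particular, all symplectic leaves of these varieties are algebraic.

## 1. Introduction

This paper concerns the integration problem for two kinds of noncommutative Poisson structure: the double Poisson brackets of Van den Bergh [VdB08], and their homotopical generalization, the *pre-Calabi-Yau* (pre-CY) structures of [KTV21]. In [KTV25], Kontsevich, Takeda and Vlassopoulos trade a nondegenerate pre-CY structure $m$ for a smooth CY structure $\lambda$ by a noncommutative Legendre transform. The two are related by asking that the fiberwise derivative of $m$ send $\lambda$ to the energy function of $m$. Here we use this idea to study structures that may be arbitrarily degenerate.

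Let us recall the commutative problem. To *integrate* a Poisson manifold $X$ is to find a groupoid $G\rightrightarrows X$ with a multiplicative symplectic form, for which the target map is Poisson. This can always be done near the units [Kar87, Wei87], but globally there are the obstructions of Crainic and Fernandes [CF04]. An algebraic solution is much rarer. It forces the symplectic leaves to be algebraic, which already fails for quadratic brackets on $\mathbb C^3$. In derived algebraic geometry one therefore asks only for a formal solution, as proposed by Costello and Rozenblyum; see [CS24, Tom25].

Our purpose is to show that these obstructions disappear in noncommutative geometry. For a pre-CY structure $m$ of any dimension $n$ on a finite cell dg category $A$, we construct a finite cell dg category $\mathcal G$, the *double* of $(A,m)$, with two functors
$$A\rightrightarrows\mathcal G .$$
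Theorem 12 says that these are the source and target of a cogroupoid, and that $\mathcal G$ carries a smooth CY structure of dimension $n$ which is multiplicative up to coherent homotopy. This structure is the Legendre transform of a nondegenerate pre-CY structure extending $m$ and its opposite. No completion is involved, and there is no condition on the grading.

There is also a classical statement, Theorem 4. For any double Poisson bracket on a smooth algebra, each Poisson variety $\operatorname{Rep}(A,V)$ is integrated by a smooth algebraic symplectic groupoid.

As far as we know, such a double was available only in special cases. For the zero structure it is Keller's CY completion [Kel11]. For a nondegenerate structure it consists of two copies of $A$, with the CY structure of [KTV25]; see also [Pri20, Yeu18]. If a relative CY structure is given, one can glue two copies of $A$ along the boundary [BD19]. For finite-dimensional $A$, the cyclic algebra $A\oplus A^\vee[1-n]$ of [KTV21] serves as a boundary, and Pridham [Pri20] points out the consequence for moduli stacks.

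The proof has two steps. We first show that every pre-CY category has a *nondegenerate locus*, on which the Legendre transform is defined (Section 3). This locus is often empty. We then pass to upper triangular $2\times2$ matrices, whose nondegenerate locus is the desired groupoid (Section 4). We begin in Section 2 with double Poisson brackets, where the mechanism is easiest to see.

Several ingredients are borrowed. The Legendre equation goes back to Khudaverdian and Voronov [KV08], and we write it in the form used in [Pri20]. The category in Section 2.2 is the category of representations of a bocs, in the sense of Kleiner and Roiter [KR75]. The bracket in Section 2.3 is a derived bracket on a zero locus [Kos96, GST01]. Adjoining a contraction imitates Drinfeld's quotient [Dri04]. Poisson structures on moduli of complexes, with leaves governed by the cone, appear in the work of Hua and Polishchuk [HP18].

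### Notation and conventions

We work over a field $k$ of characteristic zero. Gradings are cohomological, and commutators and traces obey the Koszul rule. A *necklace* is an element of a graded algebra modulo commutators. Given a map of dg algebras $P\to B$ and a dg $B$-bimodule $L$, we write $\operatorname{Der}(P,L)$ for the complex of derivations and $[Q,-]$ for its differential. Morphisms are composed from right to left.

## 2. Double Poisson brackets

### 2.1. Ghosts and contractions

An algebra is *quasi-free* if its bimodule of one-forms is projective [CQ95]. Examples are free algebras, and tensor algebras of projective bimodules over quasi-free algebras.

**Definition 1.** A *gauged algebra* is a dg algebra $(P,Q)$ with $P=P_0\langle c\rangle$, where $P_0$ is a quasi-free graded algebra, the *ghost* $c$ has degree one, and
$$Qc+c^2\in P_0,\qquad Qy+[c,y]\in P_0\quad\text{for } y\in P_0. \tag{1}$$
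Let $\iota$ be the derivation with $\iota c=1$ and $\iota P_0=0$. By (1), $[Q,\iota]=0$. A *contraction* of a dg map $P\to B$ is a derivation $\sigma:P\to B$ of degree $-2$ with $[Q,\sigma]=\iota$.

**Lemma 1.** *If $P\to B$ has a contraction, then $\operatorname{Der}(P,L)$ is contractible, naturally in the dg $B$-bimodule $L$.*

*Proof.* For derivations $\xi:P\to B$ and $\zeta:P\to L$, there is a linear map $\beta=\langle\xi,\zeta\rangle:P\to L$, bilinear and natural in $\xi,\zeta$, such that
$$\beta(ab)=\beta(a)b+(-1)^{|\beta||a|}a\beta(b)+(-1)^{|\zeta||a|}\xi(a)\zeta(b).$$
On $P_0$, its existence for the universal derivations is one of the characterizations of quasi-freeness in [CQ95]. We extend it to $P$ by $\beta(c)=0$. When $P_0$ is free, we take the map which applies $\xi$ and $\zeta$, in this order, to two letters of a word in all possible ways.

Put
$$\xi\bullet\zeta=[Q,\langle\xi,\zeta\rangle]-\langle[Q,\xi],\zeta\rangle-(-1)^{|\xi|}\langle\xi,[Q,\zeta]\rangle .$$
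The defects in the Leibniz rule cancel, so this is a derivation. From $Q^2=0$ we get
$$[Q,\xi\bullet\zeta]=-[Q,\xi]\bullet\zeta-(-1)^{|\xi|}\xi\bullet[Q,\zeta].$$
The maps $\langle\iota,-\rangle$ vanish on $P_0$ and on $c$. So for $y\in P_0$ or $y=c$, only the term $-cy$ of $Qy$ contributes to $(\iota\bullet\zeta)(y)$, and we find $\iota\bullet\zeta=-\zeta$. Therefore
$$[Q,\sigma\bullet\zeta]+\sigma\bullet[Q,\zeta]=\zeta. \tag{2}$$
∎

### 2.2. The category of a double bracket

For the rest of this section, $A$ is a *smooth* algebra: ungraded, finitely generated and quasi-free. Let $P_0=T_A(\mathbb{D}\mathrm{er}A)$, with the double derivations placed in degree one.

We recall the following from [VdB08]. A double Poisson bracket on $A$ is given by a necklace $\pi$ of degree two in $P_0$ with $\{\pi,\pi\}=0$, so that $Q'=\{\pi,-\}$ is a differential on $P_0$. For a finite-dimensional vector space $V$, the scheme $X=\operatorname{Rep}(A,V)$ is smooth and $\operatorname{Rep}(P_0,V)=T^*[1]X$. The function $\operatorname{tr}\pi$ is a Poisson bivector on $X$, and $Q'$ induces its Hamiltonian vector field. The same formulas, with supertraces, apply to graded vector spaces.

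Consider the gauged algebra $P=P_0\langle c\rangle$ with $Qc=-c^2$ and $Qy=Q'y-[c,y]$. It is the tensor algebra over $A$ of the finitely generated projective bimodule $P^1=\mathbb{D}\mathrm{er}A\oplus AcA$. For $y\in P^1$, write $Qy=\sum y'y''$ with $y',y''\in P^1$. Then $Q^2=0$ gives
$$\sum (Qy')y''=\sum y'(Qy''). \tag{3}$$

**Definition 2.** Let $E,F$ be representations of $A$ over a commutative $k$-algebra $R$. An *arrow* $\phi:E\to F$ is a bimodule map $P^1\to\operatorname{Hom}_R(E,F)$ which vanishes on $Q(A)$. Arrows are composed by
$$(\psi\phi)(y)=-(\psi\otimes\phi)(Qy)=-\sum\psi(y')\phi(y'').$$

**Lemma 2.** *This defines a category, and $(\psi\phi)(c)=\psi(c)\phi(c)$.*

*Proof.* The composite is a bimodule map because $\psi$ and $\phi$ kill $Q(A)$. It kills $Q(A)$ because $Q^2=0$. Associativity follows by applying $\chi\otimes\psi\otimes\phi$ to (3). The formulas for $Q$ show that the arrow with $c\mapsto\mathrm{id}$ and $\mathbb{D}\mathrm{er}A\mapsto0$ is an identity, and they give the last assertion. ∎

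Let $G(R)$ be the set of invertible arrows between points of $X(R)$ with $\phi(c)=\mathrm{id}$. Recording an arrow together with its inverse, we see that $G$ is an affine scheme of finite type. It is a groupoid over $X$, with source $\mathsf s$ and target $\mathsf t$.

### 2.3. The symplectic groupoid

Let $W=V[1]\oplus V$, and let $c_W$ be the differential given by the identity map $V[1]\to V$. The graded scheme
$$Y=\operatorname{Rep}(P_0,W)=T^*[1]\operatorname{Rep}(A,W)$$
carries the homological vector field $Q_Y=Q'-\operatorname{ad}c_W$. Its Hamiltonian $H$ is the sum of $\operatorname{str}\pi$ and a function linear in the momenta.

Let $Z$ be the ordinary scheme whose $R$-points are the dg maps $M:P\to\operatorname{End}(W)\otimes R$ with $M(c)=c_W$. Thus $\mathcal O(Z)=\mathcal O(Y)/J$, where $J$ is generated by the functions of nonzero degree and by the image of $Q_Y$.

For degree reasons, $M$ consists of representations $E,F$ on the two summands of $W$ and an arrow $\phi:E\to F$ with $\phi(c)=\mathrm{id}$. Hence $G$ is a subfunctor of $Z$.

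**Proposition 3.** *The scheme $G$ is open in $Z$ and smooth. The formula $\{f,g\}_G=\{\{H,f\},g\}$, for functions $f,g$ of degree zero on $Y$, defines a nondegenerate Poisson bracket on $G$.*

*Proof.* The tangent complex $T_M$ of $Y$ at $M$ consists of the derivations of $P$ which kill $c$. The quotient of the complex of all derivations by $T_M$ is a shift of $(\operatorname{End}(W)\otimes R,[c_W,-])$, which is acyclic. By Lemma 1, $T_M$ is acyclic if and only if $M$ has a contraction.

A derivation $\sigma$ of degree $-2$ is a bimodule map $\psi:P^1\to\operatorname{Hom}_R(F,E)$, and $[Q,\sigma]=-\sigma Q$. On $A$, the equation $[Q,\sigma]=\iota$ says that $\psi$ is an arrow. On $P^1$, it says that $\psi\phi$ and $\phi\psi$ are identities. So $G$ is the locus where the bounded complex of vector bundles $T$ is acyclic, and this locus is open.

Over $G$ the complex $T$ is locally split, and $\Omega^1_G$ is the cokernel of the dual of $T^0\to T^1$. Thus $\Omega_G^1$ is locally free. In characteristic zero this implies that $G$ is smooth.

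For $f$ of degree zero, the vector field $v_f=\{\{H,f\},-\}$ has degree zero and commutes with $Q_Y$. Hence it preserves $J$. The Jacobi identity on $Y$ gives
$$v_f(g)+v_g(f)=\pm Q_Y\{f,g\}\in J,\qquad [v_f,v_g]=v_{v_f(g)}.$$
So the bracket descends to a Poisson bracket on $Z$.

Up to sign, the value of $v_f$ at $M$ is the coboundary of the Hamiltonian vector of $f$ in $T^{-1}_M$. These Hamiltonian vectors span $T_M^{-1}$. By acyclicity, the $v_f$ span the tangent space $\ker(T^0_M\to T^1_M)$ of $G$. ∎

**Theorem 4.** *Let $A$ be a smooth algebra with a double Poisson bracket. The maps $\mathsf s,\mathsf t$ are smooth, and the union $G^\circ$ of the identity components of the source fibers is an algebraic symplectic groupoid integrating $\operatorname{Rep}(A,V)$.*

*Proof.* If $f,g$ are functions of the target $F$, the only part of $H$ contributing to $\{f,g\}_G$ is the copy of $\operatorname{tr}\pi$ in the $F$-block. So $\mathsf t$ is Poisson, once the overall sign of the bracket is fixed.

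For such an $f$, view $u=df$ as a bimodule map $\mathbb{D}\mathrm{er}A\to\operatorname{End}F$, and put $u(c)=0$. Up to sign, $v_f$ deforms an arrow $\psi$ with target $F$ to
$$\psi_\epsilon=\psi+\epsilon\,(u\otimes\psi)Q,\qquad\epsilon^2=0,$$
and does not move its source. Applying $u\otimes\psi\otimes\phi$ to (3) gives $\psi_\epsilon\phi=(\psi\phi)_\epsilon$. Thus $v_f$ is right-invariant. In the same way, functions of the source give left-invariant vector fields.

At a unit, a tangent vector to the source fiber is determined by the variation of the arrow on $\mathbb{D}\mathrm{er}A$, which is a covector on $X$. For the deformation above this variation is $-u$. Therefore $u\mapsto v_f$ identifies $T^*_FX$ with the tangent space of the source fiber at a unit, and by right translation at every arrow. In particular $\mathsf t^*$ is injective on covectors, so $\mathsf t$ is smooth. By inversion, so is $\mathsf s$. It follows that $G^\circ$ is a Zariski open subgroupoid, of dimension $2\dim X$ along the units.

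The units are the points of $G$ where all momenta vanish. If $f,g$ vanish on the zero section of $Y$, so does $\{\{H,f\},g\}$. So the units are coisotropic, and therefore Lagrangian for the symplectic form $\omega$ of $G$.

Finally, consider the closed form
$$\Theta=\mathrm{mult}^*\omega-\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$$
on $G^\circ\times_XG^\circ$. Its contraction with a right-invariant field $v_f$ on the first factor vanishes, because $\mathsf t\circ\mathrm{mult}=\mathsf t\circ\mathrm{pr}_1$. The same holds for left-invariant fields on the second factor. These fields span the tangent spaces to the fibers of the projection to the middle object, and those fibers are connected. So $\Theta$ is pulled back from $X$. It vanishes on pairs of units, hence everywhere. ∎

**Corollary 5.** *Over $\mathbb R$ or $\mathbb C$, the Poisson manifold $\operatorname{Rep}(A,V)$ is integrable by a Hausdorff symplectic groupoid. Over $\mathbb C$, its symplectic leaves are locally closed algebraic subvarieties.*

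*Proof.* For the first claim, take the points of $G^\circ$. The complex leaves are the orbits of $G^\circ$. An orbit is constructible, so it contains a dense open subset of its closure. Since $\mathsf s,\mathsf t$ are open maps, closures of invariant sets are invariant. Applying this to the orbit, and to its complement in its closure, shows that the orbit is open in its closure. ∎

### 2.4. Examples

Take $A=k[x]$ with $\{\!\{x,x\}\!\}=x\otimes1-1\otimes x$. For a suitable generator $\theta$ of $\mathbb{D}\mathrm{er}A$, we have $Qx=-[c+\theta,x]$ and $Q(c+\theta)=-(c+\theta)^2$. A point of $Z$ is thus a matrix $\phi(c+\theta)$ intertwining two values of $x$, and composition multiplies these matrices. We recover the groupoid $T^*GL(V)\rightrightarrows\mathfrak{gl}(V)$.

In the other direction, consider the bracket on $\mathbb C^3$ with $\{x,y\}=xy$, $\{x,z\}=\sqrt2\,xz$ and $\{y,z\}=0$. Its general leaf is a level set of $zy^{-\sqrt2}$. By Corollary 5, it is not birational to a component of a representation variety of any smooth double Poisson algebra.

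## 3. The Legendre transform of a degenerate structure

In Section 2 we constructed a Poisson scheme $Z$, cut out its nondegenerate locus by asking for a contraction, and inverted the bivector there. We now carry out the last two steps for pre-CY structures, where inversion must be replaced by the Legendre transform.

### 3.1. Forms and polyvector fields

A dg category $(A,\delta)$ is *finite cell* if it has finitely many objects and is freely generated by morphisms $x_1,\dots,x_N$, of arbitrary degrees, with $\delta x_i$ depending only on $x_1,\dots,x_{i-1}$. Up to quasi-equivalence, this class contains path algebras of finite quivers, their localizations at finitely many morphisms, and chains on based loop spaces of finite complexes.

We write formulas as if $A$ had one object. In general one works over $k^{\operatorname{Ob}A}$, with paths in place of words and one ghost for each object.

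Let $\tilde A=A\langle c\rangle$ be the gauged algebra with $Q_1x=\delta x-[c,x]$ and $Q_1c=-c^2$. We call its generators *positions*. Fix an integer $n$, and for each position $q$ introduce a *momentum* $p_q$ of degree $3-n-|q|$. The *weight* of a word is its number of momenta. Let $P$ be the algebra of formal sums having finitely many words of each weight, and let $\varpi$ be the necklace $\sum_q dp_q\,dq$.

**Definition 3.** A *pre-CY structure of dimension $n$* on $A$ is a continuous differential $Q$ on $P$ which satisfies (1), preserves $\varpi$, preserves the ideal of momenta, and induces $Q_1$ on the quotient $\tilde A$.

Write $Q=\sum_{\ell\ge1}Q_\ell$, where $Q_\ell$ raises the weight by $\ell-1$. The Hamiltonian of $Q$ is the necklace $m=\sum m_{(\ell)}$ given by
$$\ell\,m_{(\ell)}=\sum_qp_q\,Q_\ell(q). \tag{4}$$
Equivalently, $m-m_{(1)}$ is a Maurer-Cartan element of the dg Lie algebra $\mathfrak n(A)$ of ghost-free necklaces of weight at least two. This is the small model for pre-CY structures; its comparison with higher Hochschild cochains is in [Yeu18, Pri20]. Replacing $\varpi$ by $-\varpi$ gives the *opposite* structure $\bar m$.

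Let $A'$ be obtained from $A$ by adjoining finitely many generators. We say that a pre-CY structure $m'$ on $A'$ *extends* $m$ if it becomes $m$ when the new momenta are set to zero. Then all brackets of elements of $A$ are the same in $A$ and in $A'$.

For a free gauged algebra, let $\Omega^j$ be the space of necklaces in the generators and their differentials which contain $j$ differentials and no undifferentiated ghost. Here $d$ has degree one and anticommutes with $Q$. Inner derivations vanish on necklaces, so (1) shows that $Q$ preserves $\Omega^j$. Put
$$\mathcal A=\Big(\prod_{j\ge2}\Omega^j,\ d+Q\Big),$$
and write $\mathcal A(A)$ for $\mathcal A(\tilde A)$.

By [Yeu18, Sec. 2], $\mathcal A(A)$ is quasi-isomorphic to the shifted negative cyclic complex $CC^-(A)[-4]$. The symbols $dq$ generate a bimodule $S$ which is a shifted resolution of the diagonal, and the momenta generate its shifted dual $T$. A *smooth CY structure of dimension $n$* is a cocycle $\lambda\in\mathcal A(A)$ of degree $4-n$ whose two-form component gives a quasi-isomorphism $\lambda_2^\sharp:T\to S$. Likewise, $m$ is *nondegenerate* if $m_{(2)}^\sharp:S\to T$ is a quasi-isomorphism. We omit the shifts in these maps.

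**Definition 4.** The *fiberwise derivative* of $m$ is the chain map $F_m:\mathcal A(A)\to(\mathfrak n(A),Q)$ given by $q\mapsto q$ and $dq\mapsto(Q-Q_1)q$. The *energy function* is $e_m=\sum(\ell-1)m_{(\ell)}$. A cocycle $\lambda$ is a *Legendre transform* of $m$ if $F_m(\lambda)-e_m$ is exact.

This is the equation of [KTV25], written in the small model as in [Pri20]. In weight two it says that $m_{(2)}^\sharp\lambda_2^\sharp m_{(2)}^\sharp$ is homotopic to a nonzero multiple of $m_{(2)}^\sharp$. So a Legendre transform of a nondegenerate structure is a smooth CY structure.

### 3.2. The universal contraction

For every generator $y$ of $P$, adjoin a generator $\sigma y$ of degree $|y|-2$. Extend $\sigma$ to a derivation on $P$, and put
$$Q(\sigma y)=\sigma(Qy)+\iota y.$$
This defines a gauged algebra $P^\sharp$, in which $\sigma$ is a contraction of $P\to P^\sharp$.

We need to say which infinite sums are allowed. In $P^\sharp$ and $\Omega^j(P^\sharp)$, the weight counts only *bare* momenta, that is, those to which neither $d$ nor $\sigma$ has been applied. We allow sums with finitely many words of each weight and a bounded number of letters $\sigma y$, $d\sigma y$. Both $d$ and $Q$ preserve these conditions.

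**Lemma 6.** *The complex $\mathcal A(P^\sharp)$ is acyclic. So are its quotient by the letters $dy$ with $y\in P$, and the analogous complex $\mathcal A(\tilde A^\sharp)$.*

*Proof.* It suffices to show that each $(\Omega^j,Q)$ is acyclic. Filter it by the number of letters $d\sigma y$; this filtration is finite. In the associated graded algebra of forms, both $\zeta=d$ and $\zeta=d\sigma$ are closed derivations of $P$. Define a derivation $h$ by
$$h|_{P^\sharp}=0,\qquad h(\zeta y)=(\sigma\bullet\zeta)(y)=\pm\langle\sigma,\zeta\rangle(Qy).$$
By (2), $[Q,h]$ is multiplication by $j$ on $j$-forms.

The words of $Qy$ containing $c$ have length two, so $h$ creates no undifferentiated ghost. It does not lower the weight, and it adds one $\sigma$-letter. Hence $h/j$ is a contracting homotopy. The same argument applies to the other two complexes. ∎

Since $\varpi$ is a cocycle, there is an element $\eta\in\mathcal A(P^\sharp)$, unique up to an exact term, such that
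$$(d+Q)\eta=-\varpi. \tag{5}$$
Killing all $p_q$ and $\sigma p_q$ gives a surjection $\mathcal A(P^\sharp)\to\mathcal A(\tilde A^\sharp)$, whose kernel is acyclic and contains $\varpi$. We fix $\eta$ in this kernel.

### 3.3. The nondegenerate locus

**Definition 5.** The *nondegenerate locus* of $(A,m)$ is the quotient $A^{\rm nd}=A\langle\sigma y\rangle$ of $P^\sharp$ by the ghost and the bare momenta.

The form $\varpi$ vanishes when the momenta are killed. So any solution of (5) restricts to a cocycle $\lambda\in\mathcal A(A^{\rm nd})$ of degree $4-n$.

**Proposition 7.** *The dg category $A^{\rm nd}$ is finite cell, and $m$ extends to a nondegenerate pre-CY structure $m'$ on it. The cocycle $\lambda$ is a Legendre transform of $m'$, and hence a smooth CY structure of dimension $n$.*

*Proof.* Let $C$ be the dg $A$-bimodule corepresenting $\operatorname{Der}(P,-)$, where $P\to A$ kills the ghost and the momenta. Linearizing $Q$ shows that $C$ is a shifted cone of $m^\sharp_{(2)}:S\to T$, so it is finite semifree. The new generators of $A'=A^{\rm nd}$ are a basis for a shift of $C$, and their differential is that of $C$ plus the constant term $\iota$. Thus $A'$ is finite cell.

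By Lemma 1, the bimodule $C'=A'\otimes_AC\otimes_AA'$ is contractible. The maps
$$A'\otimes_AS\otimes_AA'\to S_{A'},\qquad T_{A'}\to A'\otimes_AT\otimes_AA' \tag{6}$$
have cokernel and kernel given by shifts of $C'$ and of its dual, respectively. Hence they are quasi-isomorphisms.

Let $\mathfrak k\subset\mathfrak n(A')$ consist of the necklaces containing a new momentum. For the differential $Q_1$ it is acyclic in each weight. Indeed, filter by the number of new momenta, and extend a contraction of the dual of $C'$ as a derivation.

A necklace bracket removes one position and its dual momentum. Therefore $\mathfrak n(A)\oplus\mathfrak k$ is a dg Lie subalgebra of $\mathfrak n(A')$, with dg ideal $\mathfrak k$ and quotient $\mathfrak n(A)$. We can lift the Maurer-Cartan element one weight at a time, since each obstruction is a cocycle in $\mathfrak k$. This gives $m'$.

Composing $(m'_{(2)})^\sharp$ with the two maps (6) gives the base change of $m^\sharp_{(2)}$, whose cone is a shift of $C'$. So $m'$ is nondegenerate.

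It remains to verify the Legendre equation. Let $(P'',Q'')$ be the quotient of the gauged algebra of $m'$ by the new momenta. Since $m'$ extends $m$, this is a dg algebra containing $(P,Q)$. It has the same generators as $P^\sharp$, though possibly a different differential.

By the weight filtration, $\mathfrak k$ is also acyclic for the differential defined by $m'$. It is therefore enough to prove the equation for necklaces in $P''$, where $e_{m'}$ becomes $e_m$.

Define a map of graded algebras $\Phi:P^\sharp\to P''[\tau,d\tau]$ which multiplies each bare momentum by $\tau$ and fixes the other generators. Extend it to forms by
$$\Phi(dz)=(Q''+d_\tau)\Phi(z)-\Phi(Qz)$$
for every generator $z$. By construction, $\Phi$ intertwines $d+Q$ with $Q''+d_\tau$. Each $\Phi(dz)$ is ghost-free, and it has positive weight because $Q$ and $Q''$ agree modulo the momenta. Thus $\Phi$ converges on $\mathcal A(P^\sharp)$ and lands in weight at least two.

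At $\tau=0$, the element $\Phi(\eta)$ is the image of $F_{m'}(\lambda)$. At $\tau=1$, the map $\Phi$ kills $dy$ for $y\in P$. It then factors through the acyclic quotient in Lemma 6, where $\eta$ is closed. So $\Phi(\eta)|_{\tau=1}$ is exact.

Apply $\Phi$ to (5) and integrate over $0\le\tau\le1$. Up to an exact term, $F_{m'}(\lambda)$ equals
$$\int_0^1\Phi(\varpi)=\sum_\ell\int_0^1(1-\tau^{\ell-1})\,d\tau\ \sum_qp_q\,Q_\ell(q)=\sum_\ell(\ell-1)m_{(\ell)},$$
where the last step is (4). This is the energy function. ∎

## 4. The Calabi-Yau double

### 4.1. Triangular matrices

For a dg category $R$ and a formal sum $W=\bigoplus v_\alpha[n_\alpha]$ of shifted objects, let $\operatorname{End}_R(W)$ be the dg algebra of matrices with entries in $R$. Its supertrace takes values in necklaces.

Take $W=v_1\oplus v_0[1]$. Replace each generator $y$ of $P$ by a $2\times2$ matrix of new generators, forming an endomorphism of $W$ of degree $|y|$. Divide the entries into two classes:

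- The *positions* are all the upper right entries, and the diagonal entries of the matrices $q$.
- The *momenta* are all the lower left entries, and the diagonal entries of the matrices $p_q$.

The diagonal entries of $c$ are the ghosts. Let $P_W$ be the free category on all the entries, completed in the momenta.

In a path between $v_0$ and $v_1$, the numbers of upper right and lower left letters differ by at most one. A word of weight $\ell$ in $P$ therefore has matrix entries of weight at least $(\ell-1)/2$. So there is a tautological map $P\to\operatorname{End}_{P_W}(W)$, and a unique differential on $P_W$ making it a dg map.

**Proposition 8.** *This differential is a pre-CY structure $m_W$ of dimension $n$ on a finite cell dg category $\mathcal T\supset A\sqcup A$. It extends $\bar m\sqcup m$.*

*Proof.* The form $\operatorname{str}\varpi$ pairs the $(i,j)$ entry of $q$ with the $(j,i)$ entry of $p_q$. Thus it pairs positions with momenta, and it has the standard form after changing the signs of some momenta. It is preserved by the differential because $\varpi$ is. Condition (1) follows by splitting the matrix $c$ into its diagonal and off-diagonal parts.

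Setting the momenta to zero makes every matrix upper triangular, and the matrices $p_q$ strictly so. The same is then true of the matrices $Qy$ and $Qp_q$, respectively, because $Q$ preserves the ideal of momenta in $P$. So the ideal of momenta in $P_W$ is preserved as well.

Let $\mathcal T$ be the quotient by the momenta and the ghosts. It consists of two copies of $A$, joined in one direction by a shift of the bimodule $C$. Hence it is finite cell.

If only the lower left entries are set to zero, then $m_W=\operatorname{str}m$ depends only on the diagonal blocks. It gives $m$ at $v_1$ and, because of the sign in the supertrace, $\bar m$ at $v_0$. ∎

**Definition 6.** The *double* of $(A,m)$ is the dg category $\mathcal G=\mathcal T^{\rm nd}$.

Propositions 7 and 8 now give a symplectic realization.

**Corollary 9.** *The double is finite cell and has a smooth CY structure $\lambda$ of dimension $n$. This is a Legendre transform of a nondegenerate pre-CY structure extending $\bar m\sqcup m$.* ∎

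### 4.2. The cogroupoid

We next describe the analogue of the category of Section 2.2. Let $U[1]$ be the dual of the span of the generators of $P$. The coefficients of $Q$ make $U$ a curved $A_\infty$-algebra, and (1) says that it is strictly unital.

For a dg category $R$, a dg functor $a:A\to R$ is a Maurer-Cartan element of $U\otimes R$. Twisting by these elements gives a strictly unital $A_\infty$-category $\mathcal D(R)$, whose objects are the functors $a$. All sums are finite, because $Qy$ has finitely many words of each weight.

A twisted complex over $\mathcal D(R)$, as in [Sei08, Ch. I], is the same as a dg map $M:P\to\operatorname{End}_R(W)$ which is upper triangular, with $M(c)$ and the $M(p_q)$ strictly upper triangular. Its endomorphism complex is $\operatorname{Der}(P,\operatorname{End}_R(W))[-1]$, with identity $\pm\iota$. So a contraction of $M$ is a null-homotopy of its identity.

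Thus a dg functor $\mathcal G\to R$ consists of two objects of $\mathcal D(R)$, a closed morphism $\phi$ of degree zero between them, and a contraction of the cone of $\phi$. A contraction exists exactly when $\phi$ is invertible in $H^0\mathcal D(R)$. The cone of $\pm\mathrm{id}$ has a *standard* contraction, in which $\sigma c$ is a constant matrix and the other $\sigma y$ vanish.

Let $N_r(R)$ be the set of strictly unital $A_\infty$-functors from the linearized poset $[r]$ to $\mathcal D(R)$, together with a contraction of the cone of each edge $\phi_{ij}$, $i<j$. Such a functor consists of objects $a_i$ and morphisms $\phi_I$ for $I\subset[r]$, $|I|\ge2$, satisfying
$$\sum\pm\mu^j(\phi_{I_j},\dots,\phi_{I_1})=\sum_{i}\pm\phi_{I\setminus i}. \tag{7}$$
On the left, $I$ is divided into consecutive segments with common endpoints. On the right, $i$ runs over the interior elements of $I$.

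Giving degenerate edges the standard contraction makes $N_\bullet(R)$ a simplicial set. The functor $N_r$ is corepresented by the dg category $\mathcal G^r$ freely generated by the coordinates of these data. It is obtained from $r+1$ copies of $A$ by successively attaching shifted copies of $C$, so it is finite cell. We obtain a cosimplicial dg category with $\mathcal G^0=A$ and $\mathcal G^1=\mathcal G$.

For a subcomplex $K\subset\Delta^r$, let $\mathcal G^K$ be generated by the data on the simplices of $K$. Each simplex is attached by a cell extension, so $\mathcal G^K$ is the corresponding homotopy colimit.

**Proposition 10.** *For every horn $K\subset\Delta^r$ with $r\ge2$, the functor $\mathcal G^K\to\mathcal G^r$ is a quasi-equivalence. Equivalently [Lur09, Prop. 6.1.2.6], $\mathcal G^\bullet$ is a cogroupoid in the $\infty$-category of dg categories.*

*Proof.* The functor is the identity on objects. It suffices to show that it has the left lifting property with respect to every $R\to R'$ which is the identity on objects and surjective on morphisms. It is then a trivial cofibration of dg categories with fixed objects.

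First ignore the contractions. To solve a lifting problem for an inner horn, lift $\phi_{[r]}$ arbitrarily and define the missing face by (7), as in [Fao17]. Thus the map of $A_\infty$-nerves induced by $\mathcal D(R)\to\mathcal D(R')$ is an inner fibration of quasi-categories. All edges of our horn are invertible, so Joyal's lifting theorem [Joy02] solves the problem for outer horns too.

A new contraction is needed only when $r=2$. The new edge is invertible by the two-out-of-three property. The endomorphism complexes of its cone over $R$ and $R'$ are therefore acyclic, and the map between them is surjective. So the given contraction lifts. ∎

### 4.3. Multiplicativity

Let $R$ be finite cell, and let $M$ be a twisted complex over $\mathcal D(R)$ with a contraction $\sigma$. Add the diagonal matrix of ghosts of $R$ to $M(c)$. By (1), this gives a dg map $P^\sharp\to\operatorname{End}_{\tilde R}(W)$. Define
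$$\lambda(M,\sigma)=\operatorname{str}M(\eta)\in\mathcal A(R).$$
This is a finite sum in each form degree. Indeed, the bare momenta are strictly upper triangular, and only the boundedly many $\sigma$-letters can fail to be upper triangular. We record four properties.

(a) The element $\lambda(M,\sigma)$ is closed, by (5), since $M(\varpi)$ is strictly upper triangular.

(b) If $\sigma$ preserves a twisted subcomplex $M'\subset M$, then $\lambda(M,\sigma)=\lambda(M',\sigma)+\lambda(M/M',\sigma)$. This is additivity of the trace on block triangular matrices.

(c) It vanishes on the cone of $\pm\mathrm{id}$ with its standard contraction. In this case the map factors through $\tilde A^\sharp$, where $\eta$ vanishes.

(d) For the tautological cone over $\mathcal G$, it represents the structure $\lambda$ of Corollary 9. Indeed, $\operatorname{str}\eta$ solves (5) for $P_W$.

We use this representative of $\lambda$ from now on. Write $\partial^i$ for the cofaces of $\mathcal G^\bullet$.

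**Proposition 11.** *There are elements $\lambda^r\in\mathcal A(\mathcal G^r)$ of degree $5-n-r$, for $r\ge1$, such that*
$$\lambda^1=\lambda,\qquad(d+Q)\lambda^{r+1}=\pm\sum_{i=0}^{r+1}(-1)^i\partial^i\lambda^r. \tag{8}$$

*Proof.* For a nonempty subset $I\subset[r]$, consider the complex
$$\bigoplus_{\emptyset\ne J\subset I}(\min J)[\,|J|-1]$$
over the linearized poset $[r]$, with the alternating sum of the face maps as differential. The tautological $A_\infty$-functor takes it to a twisted complex $M_I$ over $\mathcal D(\mathcal G^r)$.

Cancelling $J$ against $J\cup\{\max I\}$ shows that $a_{\max I}\to M_I$ is a homotopy equivalence. For $I\subset I'$, the inclusion $M_I\subset M_{I'}$ corresponds under these equivalences to the edge from $\max I$ to $\max I'$. This edge is invertible, so $M_{I'}/M_I$ is contractible.

For every flag $I_0\subsetneq\dots\subsetneq I_j$ with $j\ge1$, we choose a contraction $\sigma(I_0,\dots,I_j)$ of $M_{I_j}/M_{I_0}$. Its coefficients are polynomial forms on the cube with coordinates $\tau_1,\dots,\tau_{j-1}$. We impose two boundary conditions:

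1. On $\tau_i=0$, it is the contraction for the flag with $I_i$ omitted.
2. On $\tau_i=1$, it preserves $M_{I_i}/M_{I_0}$, with diagonal blocks $\sigma(I_0,\dots,I_i)$ and $\sigma(I_i,\dots,I_j)$.

We make the choices for flags ending in $[r]$, and transport them to the other flags by cofaces.

These contractions exist, by induction on $j$. Decompose endomorphisms into blocks according to the flag. The conditions prescribe certain blocks on certain faces, and by induction the prescriptions agree on intersections. Extend each block to the whole cube, obtaining a derivation $\sigma'$.

Then $\iota-[Q,\sigma']$ is a cocycle in the complex of families whose prescribed blocks vanish. Filter this complex by the signed distance of a block from the diagonal. Each summand of the associated graded is a space of forms tensored with a morphism complex between two of the contractible objects $M_{I_i}/M_{I_{i-1}}$. So the complex is acyclic, and $\sigma'$ can be corrected without changing the boundary conditions.

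Now define
$$\gamma(I_0,\dots,I_j)=\int_{[0,1]^{j-1}}\lambda\big(M_{I_j}/M_{I_0},\,\sigma(I_0,\dots,I_j)\big).$$
Here the forms on the cube are treated as a dg ground ring, so that $d_\tau$ is part of $Q$.

By (b), on the face $\tau_i=1$ the integrand is a sum of two terms. One depends only on $\tau_1,\dots,\tau_{i-1}$, and its integral over that face vanishes unless $i=j-1$. The other depends only on $\tau_{i+1},\dots,\tau_{j-1}$, and its integral vanishes unless $i=1$. By (a) and Stokes' formula, for $j\ge2$,
$$(d+Q)\gamma(I_0,\dots,I_j)=\pm\sum_{i=0}^j(-1)^i\gamma(I_0,\dots,\widehat{I_i},\dots,I_j),$$
with an overall sign depending only on $j$.

Flags are the simplices of the barycentric subdivision of $\Delta^r$. Let $\lambda^r$ be the value of $\gamma$ on the subdivided fundamental chain. Subdivision is a natural chain map, so the second equation in (8) holds.

Finally, $\lambda^1=\gamma(\{0\},[1])-\gamma(\{1\},[1])$. The two quotients are the tautological cone and the cone of $-\mathrm{id}$. Choosing for them the tautological and the standard contraction, we get $\lambda^1=\lambda$ from (c) and (d). ∎

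Corollary 9 and Propositions 10 and 11 together prove our main result.

**Theorem 12.** *Let $m$ be a pre-CY structure of dimension $n$ on a finite cell dg category $A$. There is a cogroupoid $\mathcal G^\bullet$ of finite cell dg categories with $\mathcal G^0=A$, and a smooth CY structure $\lambda$ of dimension $n$ on $\mathcal G^1$, such that:*

1. *$\lambda$ is a Legendre transform of a nondegenerate pre-CY structure which extends $\bar m\sqcup m$ along the source and target functor $A\sqcup A\to\mathcal G^1$;*
2. *$\lambda$ is multiplicative up to coherent homotopy, in the sense of (8).* ∎

### 4.4. Special cases and moduli of objects

If $m$ is nondegenerate, the bimodule $C$ is contractible. Then $A\sqcup A\to\mathcal G$ is a quasi-equivalence, and we obtain the analogue of the pair groupoid of a symplectic manifold.

If $m=m_{(1)}$, a closed morphism in $\mathcal D(R)$ is a pair consisting of a morphism of representations and a bimodule map out of $A^![n-1]$. It is invertible exactly when its first component is. So $\mathcal G$ is quasi-equivalent to Keller's $T_A(A^![n-1])$, the analogue of the cotangent bundle.

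*Example.* For a case between these two, take $A=k$ and $n=1$. The only momentum is $t=p_c$, of degree one. Put
$$Qc=-c^2-t^2,\qquad Qt=-[c,t],$$
so that $m_{(2)}=0$ and $m_{(3)}=-t^3/3$. Since $Q(c\pm t)=-(c\pm t)^2$, we have $U=k\times k$. Thus $\mathcal T$ is the Kronecker quiver, and $\mathcal G$ inverts both of its arrows. The double is $k[z^{\pm1}]$, in agreement with the fact that the double of an interval is a circle.

We end with the consequence for moduli stacks. For $B$ of finite type, the moduli of objects $\mathcal M_B$ is a locally geometric derived stack, locally of finite presentation, and $B\mapsto\mathcal M_B$ takes homotopy colimits to limits [TV07]. Brav and Dyckerhoff construct a natural map from negative cyclic chains of $B$ to closed two-forms on $\mathcal M_B$, which takes smooth CY structures of dimension $n$ to $(2-n)$-shifted symplectic structures [BD21]. Applying these results to Theorem 12 gives:

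**Corollary 13.** *For every pre-CY structure of dimension $n$ on a finite cell dg category $A$, the stack $\mathcal M_A$ is the base of a groupoid $\mathcal M_{\mathcal G}\rightrightarrows\mathcal M_A$, locally of finite presentation, with a coherently multiplicative $(2-n)$-shifted symplectic form.* ∎

*Remark.* In [KTV21] it is expected that a pre-CY structure gives a shifted Poisson structure on all of $\mathcal M_A$. Corollary 13 supplies the corresponding groupoid. We do not carry out its differentiation, for which see [CS24, Tom25]. Nor do we treat smooth dg categories that have no finite cell model.
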